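\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SSS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\diam}{diam}

\title[Tree-rooted maps of high genus]{Hyperbolic local limit and distances\\ for tree-rooted maps of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local limit of random maps weighted by their number of spanning trees when the genus is proportional to the size, on orientable and non-orientable surfaces alike. The limit is dual to the closure of a supercritical Galton--Watson blossoming tree. It is a one-ended planar map, and the spanning tree becomes its wired uniform spanning forest, which has infinitely many components.

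We also prove that typical distances and the diameter are of logarithmic order on orientable surfaces. Along the way we obtain the local limit of non-orientable unicellular maps of high genus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a graph drawn on a surface so that its faces are discs. Random maps are the standard discrete model of two-dimensional random geometry. They are either uniform, or weighted by the partition function of a statistical physics model, in which case one says that they are coupled to matter. Both kinds have been studied in depth on the sphere. When the genus is proportional to the number of edges the geometry becomes hyperbolic, and the existing theory is about uniform maps.

\subsection{High genus -- uniform maps}

The first model to be understood was that of \emph{unicellular} maps, which have a single face. For $y\geq0$ set
\begin{equation}\label{eq:xi}
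\xi=\frac1{1+e^{y}},\qquad r=\xi(1-\xi)=\frac1{4\cosh^2(y/2)}.
\end{equation}
Let $\bG_y$ be the Galton--Watson plane tree in which a vertex has $i$ children with probability $\xi(1-\xi)^i$, conditioned to be infinite. For $y=0$ this means Kesten's one-ended tree. The ratio $y/\sinh y$ is read as $1$ at $y=0$.

\begin{theorem}[\cite{ACCR}]\label{thm:ACCR}
A uniform rooted orientable unicellular map with $m$ edges and $(\beta+o(1))m$ vertices, $0<\beta\leq1$, converges locally in law to $\bG_y$, where $y/\sinh y=\beta$.
\end{theorem}

\begin{theorem}[\cite{Ray}]\label{thm:Ray}
If moreover $\beta<1$, there is a constant $A$ such that the diameter of this map is at most $A\log m$ with probability tending to $1$.
\end{theorem}

Budzinski and Louf \cite{BL1} then proved that uniform triangulations of high genus converge to the hyperbolic triangulations of Curien \cite{Curien}. This was extended to bipartite maps with prescribed face degrees \cite{BL2,Bud} and to triangulations with boundaries \cite{Lions}. The diameter of high genus triangulations is logarithmic \cite{BCL}.

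In all these results the surface is orientable and there is no matter. Lions \cite{Lions} remarks that his proof of local planarity should apply to decorated maps as well. However, we know of no published work that identifies the high genus limit of a model coupled to matter.

\subsection{High genus -- maps carrying a spanning tree}

A \emph{tree-rooted map} is a rooted map with a distinguished spanning tree. Choosing one uniformly amounts to weighting each map by the determinant of its reduced Laplacian, which is the classical model of matter of central charge $-2$.

\subsubsection{Planar objects}
Planar tree-rooted maps were counted by Mullin \cite{Mullin}, and his formula was extended to orientable surfaces by Walsh and Lehman \cite{WL}. In the plane the local limit is encoded by a simple random walk on $\mathbb Z^2$ \cite{Sheffield,Chen}. The spanning tree stays connected in the limit, and balls have polynomial volume \cite{GHS}. We show that the picture is very different in high genus.

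\subsubsection{Blossoming objects}
Our limit is described with the closure operation of Schaeffer \cite{Schaeffer}. Fix $a,b>0$ with $a+b\leq1$, and define $y\geq0$ by
\begin{equation}\label{eq:y}
\frac{y}{\sinh y}=\frac{b}{1-a}.
\end{equation}
In each corner of $\bG_y$ put an independent group of dangling halfedges, called \emph{stems}. A group has $i$ stems with probability $(1-a)a^i$, and each stem is independently a \emph{bud} or a \emph{leaf} with probability $1/2$. The root corner receives two independent groups, and the new root is placed between them. Call the result $\bB_{a,b}$.

The contour of an infinite plane tree consists of bi-infinite lines. Along each of them, match buds with leaves like opening and closing parentheses, and merge each pair into an edge. We let $\bM_{a,b}$ be the dual of the resulting map, and $\bT_{a,b}$ the set of its edges that are dual to the merged pairs.

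Throughout the paper, $(\SSS_n)$ is a sequence of surfaces, orientable or not, and $(M_n,T_n)$ is a uniform tree-rooted map of $\SSS_n$ with $n$ edges, $V_n$ vertices and $F_n$ faces, where
\begin{equation}\label{eq:regime}
V_n/n\to a>0,\qquad F_n/n\to b>0.
\end{equation}
By Euler's formula the Euler genus $2-\chi(\SSS_n)$ equals $(1-a-b+o(1))n$. High genus thus means $a+b<1$. Here is our main theorem.

\begin{theorem}\label{thm:main}
The pair $(M_n,T_n)$ converges locally in probability to $(\bM_{a,b},\bT_{a,b})$. Moreover:
\begin{enumerate}
\item almost surely $\bM_{a,b}$ is a one-ended planar map with finite vertex and face degrees;
\item given $\bM_{a,b}$, the set $\bT_{a,b}$ is its wired uniform spanning forest, and the tree $\bG_y$ is the free uniform spanning forest of its dual;
\item almost surely $\bT_{a,b}$ is connected if $a+b=1$, and has infinitely many components if $a+b<1$. In the latter case $\bM_{a,b}$ is transient.
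\end{enumerate}
\end{theorem}

In particular the limit does not depend on orientability. If only the surface is prescribed, the model selects its own values of $a$ and $b$.

\begin{corollary}\label{cor:free}
Suppose that $\SSS_n$ has Euler genus $(\eta+o(1))n$ with $0\leq\eta<1$. A uniform tree-rooted map of $\SSS_n$ with $n$ edges converges locally in probability to $(\bM_{a,b},\bT_{a,b})$, where $a$, $b$ and $y\geq0$ are determined by
\[
a=\frac1{1+\cosh(y/2)},\qquad b=(1-a)\frac{y}{\sinh y},\qquad a+b=1-\eta.
\]
\end{corollary}

Our second theorem is about the global geometry.

\begin{theorem}\label{thm:dist}
There are constants $c,C>0$, depending only on $a$ and $b$, such that the following hold with probability tending to $1$.
\begin{enumerate}
\item Two independent uniform vertices of $M_n$ are at distance at least $c\log n$.
\item If $a+b<1$ and the surfaces $\SSS_n$ are orientable, then $\diam M_n\leq C\log n$.
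\end{enumerate}
\end{theorem}

We do not prove the upper bound for non-orientable surfaces. The only missing ingredient is the analogue of \cref{thm:Ray}.

The proof of \cref{thm:ACCR} relies on the bijection of \cite{CFF}, which is specific to orientable surfaces. We need a version for all surfaces, with convergence in probability, and we prove it by local operations only (\cref{thm:uni}). Two ideas are borrowed. The reduction of a ball to a single vertex by contraction comes from \cite{ACCR}. The strategy of bounding ratios of counting numbers, and then identifying a parameter from the mean inverse degree, comes from \cite{BL1}.

\subsection{Organization of the paper}
\cref{sec:def} fixes the terminology. In \cref{sec:bij} we encode tree-rooted maps by unicellular blossoming maps. \cref{sec:uni} deals with unicellular maps of high genus. \cref{thm:main} and \cref{cor:free} are proved in \cref{sec:limit}, and \cref{thm:dist} in \cref{sec:metric}. The main symbols are listed in \cref{sec:gloss}.

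\section{Definitions}\label{sec:def}

A \emph{surface} $\SSS$ is a closed connected two-dimensional manifold, and $h=2-\chi(\SSS)$ is its \emph{Euler genus}. A \emph{map} of $\SSS$ is a cellular embedding of a finite graph, up to homeomorphism. Loops and multiple edges are allowed. The dual of $M$ is denoted $M^*$.

An \emph{oriented corner}, or \emph{flag}, is a corner together with a direction of rotation around its vertex. It is followed by a halfedge, so it specifies a vertex, an edge and a face. A map with $n$ edges has $4n$ flags, which it shares with its dual. A map is \emph{rooted} if a flag is distinguished. Rooted maps have no non-trivial automorphism. Hence a uniform rooted object, in a class closed under rerooting, keeps its law when it is rerooted at a uniform flag.

Changing the vertex, the edge or the face of a flag gives three involutions, which make the set of flags a cubic graph with colored edges. This also applies to infinite maps with finite vertex and face degrees. If $T$ is a set of edges of $M$, the \emph{$R$-neighborhood} of a flag is its ball of radius $R$ in this graph, with the flags of $T$ marked.

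\begin{definition}
Finite random pairs $(M_n,T_n)$ \emph{converge locally in probability} to a random rooted pair $(\bM,\bT)$ if the following holds for all $R$ and $\nu$. The proportion of flags of $M_n$ with $R$-neighborhood $\nu$ converges in probability to the probability that the root of $\bM$ has $R$-neighborhood $\nu$.
\end{definition}

For our models this implies the convergence in law of the neighborhoods of the root. Since the limit has finite degrees, the balls for the graph distance converge in law as well, both in $M_n$ and in $M_n^*$.

We write $U_\SSS(m)$, or simply $U(m)$, for the number of rooted unicellular maps of $\SSS$ with $m$ edges. Such a map is a $2m$-gon with its sides glued in pairs, and it has $m+1-h$ vertices. We write $Z_\SSS(k,m)$ for the number of tree-rooted maps of $\SSS$ with $k$ edges in the tree and $m$ edges outside it.

\section{Bijection}\label{sec:bij}

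\subsection{Blossoming unicellular maps}

A \emph{blossoming map} is a unicellular map, called its \emph{interior}, with stems inserted in its corners. Each stem carries an arrow pointing in one of the two directions along the boundary of the face. Once a direction is chosen for the tour of the face, a stem is a \emph{bud} if it points forward and a \emph{leaf} otherwise. The map is \emph{balanced} if it has as many buds as leaves.

The \emph{closure} of a balanced blossoming map is obtained by matching buds and leaves cyclically like parentheses, and merging each pair into an edge drawn inside the face. The part of the tour that goes from a bud to its leaf is said to lie \emph{beneath} the new edge. Reversing the tour exchanges buds and leaves and gives the same pairs. Exactly one face of the closure lies beneath no new edge, and we call it \emph{outer}. This is Schaeffer's closure \cite{Schaeffer}, in the form used on arbitrary surfaces by Do\l\k{e}ga and Lepoutre \cite{DL}.

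\subsection{Closure and spanning trees}

The next lemma is the decomposition of Mullin and Walsh--Lehman \cite{Mullin,WL}, written in these terms.

\begin{lemma}\label{lem:bij}
Take the dual of the closure, distinguish the duals of the new edges, and mark the dual of the outer face. This is a bijection from balanced blossoming maps of $\SSS$ with $m$ edges and $2k$ stems to maps of $\SSS$ with $k+m$ edges, a spanning tree with $k$ edges, and a marked vertex. It preserves the set of flags. In particular,
\begin{equation}\label{eq:Z}
Z_\SSS(k,m)=\binom{2k+2m}{2k}\,\frac1{k+1}\binom{2k}{k}\,U_\SSS(m).
\end{equation}
\end{lemma}

\begin{proof}
The new edges are $k$ non-crossing chords of a disc, so their duals form a spanning tree.

Conversely, let $T$ be a spanning tree of $M$. Gluing the faces of $M^*$ along the duals of the edges of $T$ gives an open disc. Hence the other edges of $M^*$ form a unicellular map of $\SSS$, in whose face the duals of $T$ are non-crossing chords. Cut each chord into two stems, pointing towards the side of the chord that does not contain the marked region. This inverts the closure.

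A rooted blossoming map is given by its rooted interior, the positions of the $2k$ stems among the $2k+2m$ steps of the tour, and the choice of the $k$ buds. Dividing by the $k+1$ choices of a marked vertex gives \eqref{eq:Z}.
\end{proof}

From now on $k=V_n-1$ and $m=n-k$. Let $u_n$ be a uniform rooted unicellular map of $\SSS_n$ with $m$ edges. Independently, choose uniformly a list of $2m$ words in the letters ``bud'' and ``leaf'' with $k$ letters of each kind in total. Insert these words in the successive corners of $u_n$, and call the result $B_n$.

Then $B_n$ is uniform among the balanced blossoming maps whose root is followed by an edge. Every blossoming map under consideration has $4m$ such flags. So, up to the position of the root, \cref{lem:bij} sends $B_n$ to $(M_n,T_n)$. Note that $u_n$ has $F_n$ vertices and that $F_n/m\to b/(1-a)$.

\section{Unicellular maps of high genus}\label{sec:uni}

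A \emph{pattern} is a finite plane tree with $j\geq0$ edges and $d\geq1$ additional dangling halfedges, rooted at an oriented corner. We say that it has \emph{type} $(j,d)$.

A pattern $s$ \emph{occurs} at a flag of a unicellular map $u$ if it embeds in $u$ injectively on vertices, with its root sent to this flag, so that the halfedges around each vertex of $s$ correspond in cyclic order to all the halfedges around its image. Here the orientation is transported from the root along the edges of $s$. Nothing is required of the other ends of the dangling halfedges. An occurrence at a given flag is unique.

Let $f_s(u)$ be the proportion of flags at which $s$ occurs. For the pattern of type $(0,d)$ we write $f_d$; it is the proportion of flags at vertices of degree $d$. Let $f_d^\circ$ be the proportion of flags at vertices of degree $d$ that are followed by an edge which is not a loop. Finally, for $d\geq0$ put $q_d=1-\sum_{1\leq e<d}f_e$, so that $q_0=q_1=1$.

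With the notation \eqref{eq:xi}, set
\[
p_d=r\,\frac{(1-\xi)^d-\xi^d}{1-2\xi},
\]
which is read as $d\,2^{-d-1}$ when $y=0$. A pattern of type $(j,d)$ occurs at the root of $\bG_y$ with probability $r^jp_d$. Indeed, for $y>0$ the extinction probability is $e^{-y}=\xi/(1-\xi)$, so the probability is
\[
\xi^{j+1}(1-\xi)^{j+d}\,\frac{1-e^{-dy}}{1-e^{-y}}=r^jp_d .
\]
For $y=0$ the last fraction is replaced by $d$, the number of exits for the spine.

\begin{theorem}\label{thm:uni}
Let $u$ be a uniform rooted unicellular map with $m$ edges of an arbitrary surface, which may depend on $m$. Suppose that it has $(\beta+o(1))m$ vertices with $0<\beta\leq1$, and let $y/\sinh y=\beta$. Then $f_s(u)\to r^jp_d$ in probability for every pattern $s$ of type $(j,d)$, and $U(m-1)/U(m)\to r$.
\end{theorem}

\subsection{Contraction}

Contracting an edge which is not a loop changes neither the surface nor the number of faces. We use two bijections, in which the new root is the corner containing the old one.

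\begin{itemize}
\item[(C1)] Let $s$ have type $(j,d)$ and let $m>j$. Contracting the edges of $s$ is a bijection from the maps with $m$ edges in which $s$ occurs at the root, to the maps with $m-j$ edges whose root vertex has degree $d$. The inverse replaces the root vertex by a copy of $s$.
\item[(C2)] Let $m\geq2$ and $d\geq1$. Contracting the root edge is a bijection from the maps with $m$ edges whose root vertex has degree $d$ and whose root edge is not a loop, to the maps with $m-1$ edges whose root vertex has degree at least $d-1$. The inverse moves the $d-1$ halfedges preceding the root corner to a new root vertex.
\end{itemize}

We write $\E_m$ for the expectation over uniform rooted unicellular maps of $\SSS$ with $m$ edges.

\begin{lemma}\label{lem:ratio}
Let $m\geq2$ and $V=m+1-h\geq2$. Then
\[
\Big(\frac V{4m}\Big)^2\leq\frac{U(m-1)}{U(m)}=\E_m[f_1]\leq\frac V{2m}.
\]
\end{lemma}

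\begin{proof}
By (C2) and rerooting, $\E_m[f_d^\circ]\leq U(m-1)/U(m)$, with equality for $d=1$. Also $f_1^\circ=f_1\leq V/(2m)$.

At least $V/2$ vertices have degree at most $4m/V$, and each of them is incident to an edge which is not a loop. Hence $\sum_{d\leq4m/V}f_d^\circ\geq V/(4m)$. Taking expectations gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $W$ be a fixed polynomial in finitely many pattern frequencies, and let $s$ have type $(j,d)$. Uniformly in the surface,
\[
\E_m\big[(f_s-f_1^jf_d)W\big]=O(1/m),\qquad
\E_m\big[(f_d^\circ-f_1q_{d-1})W\big]=O(1/m).
\]
\end{lemma}

\begin{proof}
The degrees in a fixed pattern are bounded, so a vertex belongs to a bounded number of its occurrences. Contracting an edge does not affect the occurrences that avoid its endpoints. Therefore it changes $W$ by $O(1/m)$.

Since $W$ does not depend on the root, rerooting together with (C1) and (C2) gives
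\begin{align}
\E_m[f_sW]&=\frac{U(m-j)}{U(m)}\,\E_{m-j}[f_dW]+O(1/m),\label{eq:c1}\\
\E_m[f_d^\circ W]&=\frac{U(m-1)}{U(m)}\,\E_{m-1}[q_{d-1}W]+O(1/m).\label{eq:c2}
\end{align}
Here we used that the ratios are at most $1$, by (C2) with $d=1$. Applying \eqref{eq:c2} $j$ times with $d=1$ yields
\begin{equation}\label{eq:c3}
\E_m[f_1^jW]=\frac{U(m-j)}{U(m)}\,\E_{m-j}[W]+O(1/m).
\end{equation}
The first claim follows by comparing \eqref{eq:c1} with \eqref{eq:c3} applied to $f_dW$. The second follows by comparing \eqref{eq:c2} with \eqref{eq:c3} applied to $q_{d-1}W$ and $j=1$.
\end{proof}

\subsection{Loops}

\begin{lemma}\label{lem:loops}
Fix $d$ and $\varepsilon>0$. If $m+1-h\geq\varepsilon m$, then $\E_m[f_d-f_d^\circ]=O(1/m)$.
\end{lemma}

\begin{proof}
If $\SSS$ is non-orientable, let $U'(m)$ and $U''(m)$ count the rooted unicellular maps with $m$ edges on all surfaces of Euler genus $h-1$ and $h-2$ respectively. If $\SSS$ is orientable, let $U'=0$, and let $U''(m)$ count the orientable ones of Euler genus $h-2$. We first show that
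\begin{equation}\label{eq:genus}
U'(m-1)=O\big(U(m)/m\big),\qquad U''(m-1)=O\big(U(m+1)/m^2\big).
\end{equation}

Suppose that $\SSS$ is non-orientable. In any unicellular map, join two distinct corners by a new edge, twisted so that it does not split the face. The result is unicellular and non-orientable, and its Euler genus is larger by one. The operation is undone by deleting the new edge. Thus
\[
\binom{2m-2}2U'(m-1)\leq m\,U(m).
\]
This is the first bound, and applying the operation twice gives the second.

Suppose that $\SSS$ is orientable. Choose four corners along the tour. Join the first to the third and the second to the fourth by untwisted edges. This adds a handle and keeps one face, so
\[
\binom{2m-2}4U''(m-1)\leq(m+1)^2\,U(m+1).
\]
This proves \eqref{eq:genus}.

Now consider a map counted by $U(m)$ whose root edge is a loop at a vertex of degree $d$. In the $2m$-gon, collapse to points the two sides that form this loop. We get a rooted unicellular map with $m-1$ edges, which is orientable if $\SSS$ is. The initial map is recovered from the position of the second collapsed side and the way in which the two sides were glued. There are two cases.
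\begin{itemize}
\item If the loop is two-sided, the root vertex splits in two and the Euler genus drops by $2$. There are at most $2m$ possible positions.
\item If the loop is one-sided, the root vertex is not split and the Euler genus drops by $1$. The second side was at a corner of the root vertex, so there are at most $d$ possible positions.
\end{itemize}
Hence
\[
U(m)\,\E_m[f_d-f_d^\circ]\leq4m\,U''(m-1)+2d\,U'(m-1).
\]
We conclude by \eqref{eq:genus}, since $U(m+1)=O(U(m))$ by \cref{lem:ratio}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of \cref{thm:uni}]
Apply \cref{lem:relations} with $W=f_s-f_1^jf_d$, and then with $W=f_d-f_1q_{d-1}$. Together with \cref{lem:loops}, this gives
\begin{equation}\label{eq:L2}
f_s-f_1^jf_d\to0,\qquad f_d-f_1q_{d-1}\to0\qquad\text{in }L^2.
\end{equation}
The sequence $(f_d)_{d\geq1}$ lives in the compact space $[0,1]^{\mathbb N}$. Consider any subsequential limit in law, and keep the same notation for it. Put $x=f_1$. By \eqref{eq:L2}, almost surely
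\[
q_0=q_1=1,\qquad q_{d+1}=q_d-x\,q_{d-1}\quad(d\geq1),\qquad q_d\geq0 .
\]
In a finite map, $\sum_df_d/d$ is the number of vertices divided by $2m$, and the terms with $d>D$ contribute at most $1/D$. Therefore the limit satisfies
\begin{equation}\label{eq:inverse}
\sum_{d\geq1}\frac{f_d}d=\frac\beta2 .
\end{equation}

If $x=0$, all the $f_d$ vanish, which contradicts \eqref{eq:inverse}. If $x>1/4$, then $q_d=x^{d/2}\sin((d+1)\phi)/\sin\phi$ with $\cos\phi=1/(2\sqrt x)$, and this is negative for some $d$. So $x=\xi'(1-\xi')$ with $\xi'=1/(1+e^{y'})$ for some $y'\geq0$. Solving the recurrence gives
\[
f_d=x\,q_{d-1}=x\,\frac{(1-\xi')^d-\xi'^{\,d}}{1-2\xi'},
\qquad
\sum_{d\geq1}\frac{f_d}d=\frac{x\,y'}{1-2\xi'}=\frac{y'}{2\sinh y'},
\]
with the usual reading at $y'=0$. The function $y/\sinh y$ is strictly decreasing, so \eqref{eq:inverse} forces $y'=y$.

Thus $f_d\to p_d$ in probability, and in particular $f_1\to r$. The statement on $f_s$ follows from \eqref{eq:L2}, and the statement on the ratio from \cref{lem:ratio}.
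\end{proof}

\section{The local limit}\label{sec:limit}

\subsection{Closing an infinite blossoming tree}

\begin{lemma}\label{lem:infinite}
Almost surely every stem of $\bB_{a,b}$ is matched, and $\bM_{a,b}$ is a one-ended planar map with finite vertex and face degrees. The set $\bT_{a,b}$ is a spanning forest whose components are one-ended. It has one component if $a+b=1$, and infinitely many if $a+b<1$.
\end{lemma}

\begin{proof}
A tour that enters a branch of a tree leaves it only after visiting all of it. Hence in the infinite tree $\bG_y$ no tour is periodic, and the corners are partitioned into bi-infinite \emph{lines}.

Given $\bG_y$, each line carries infinitely many stems in both directions. Counting $+1$ for a bud and $-1$ for a leaf defines a two-sided simple random walk along the line. By recurrence every stem is matched.

Take a corner at height $H$ for this walk. The last bud from $H-1$ to $H$ before it and the first leaf from $H$ to $H-1$ after it are matched. The corners at height $H$ between them form one face of the closure. So each face is finite, and lies directly beneath a unique new edge. The vertex degrees of the closure are clearly finite.

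The closure is therefore a locally finite cell decomposition of a non-compact surface without boundary. By induction on the number of new edges beneath it, each new edge is homotopic to a path in $\bG_y$. The surface is thus simply connected, hence a plane. A compact subset of the plane has a single unbounded complementary component, and all cells are compact. It follows that the closure and its dual are one-ended.

Call \emph{parent} of a face the face on the other side of the new edge directly above it. The edges of $\bT_{a,b}$ join faces to their parents. A face has finitely many descendants. Two faces along the same line have a common ancestor, by recurrence again. So the components of $\bT_{a,b}$ are one-ended trees, one for each line.

If $a+b=1$, then $y=0$ and $\bG_y$ is one-ended. Any two corners then lie in a common finite branch, so there is only one line. If $a+b<1$, then $\bG_y$ is supercritical and has infinitely many ends. For arbitrarily large $K$ there is a finite subtree from which exactly $K$ branches hang, all of them infinite. The $K$ passages of the tour from one of these branches to the next lie on distinct lines, because a tour never leaves an infinite branch that it has entered.
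\end{proof}

\subsection{Convergence}

A \emph{blossoming pattern} is a pattern with a word of stems in each corner, the root being placed in one of the gaps of the word in the root corner. Occurrences in a blossoming map are defined as before, the stems and their arrows being required to agree.

\begin{lemma}\label{lem:blossom}
For every blossoming pattern, the proportion of flags of $B_n$ at which it occurs converges in probability to the probability that it occurs at the root of $\bB_{a,b}$.
\end{lemma}

\begin{proof}
Condition on $u_n$. Prescribe the words in $t$ distinct corners, with $\lambda$ stems in total, of which $\lambda'$ are buds. The probability of seeing these words is
\begin{equation}\label{eq:words}
\frac{\binom{2k-\lambda+2m-t-1}{2k-\lambda}\binom{2k-\lambda}{k-\lambda'}}{\binom{2k+2m-1}{2k}\binom{2k}{k}}
\longrightarrow(1-a)^t\,(a/2)^\lambda .
\end{equation}
On a non-orientable surface, the tour may traverse a corner against the orientation given by an occurrence. This reverses the word and exchanges buds and leaves, which does not affect the limit.

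Let the underlying pattern $s$ have type $(j,d)$, with $t$ corners carrying $\lambda$ stems. By \cref{thm:uni} and \eqref{eq:y}, it occurs at $(r^jp_d+o(1))\,4m$ flags of $u_n$, in probability. By \eqref{eq:words}, each occurrence has the required words with probability tending to $(1-a)^t(a/2)^\lambda$.

The limit in \eqref{eq:words} is multiplicative, so two occurrences with disjoint vertex sets are asymptotically uncorrelated. Each occurrence meets a bounded number of others. By Chebyshev's inequality, the proportion among the $4n$ flags of $B_n$ converges in probability to
\[
(1-a)\cdot r^jp_d\,(1-a)^t(a/2)^\lambda ,
\]
because $m/n\to1-a$. This is the probability for $\bB_{a,b}$, in which the additional factor $1-a$ comes from the second group of stems in the root corner.
\end{proof}

\begin{lemma}\label{lem:conv}
The pair $(M_n,T_n)$ converges locally in probability to $(\bM_{a,b},\bT_{a,b})$.
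\end{lemma}

\begin{proof}
Fix $R$. Let $s_\rho$ be the blossoming pattern formed by the vertices of $\bB_{a,b}$ at distance at most $\rho$ from the root. It has countably many possible values, and two different values cannot occur at the same flag of a blossoming map.

By \cref{lem:infinite}, computing the three involutions on the flags within distance $R$ of the root involves finitely many edges of $\bG_y$, finitely many matched pairs, and the finite parts of the tour beneath these pairs. Call $s_\rho$ \emph{good} if it contains all of this. The probability that $s_\rho$ is good tends to $1$ as $\rho\to\infty$.

Suppose that a good pattern occurs at a flag of $B_n$. Then the relevant parts of the tour are parts of the tour of $B_n$, and their stems are matched in the same way. An occurrence is injective on flags. Hence the $R$-neighborhood of this flag in $(M_n,T_n)$ is the one prescribed by the pattern.

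Let $\nu$ be an $R$-neighborhood which has probability $\pi(\nu)$ in the limit, and let $\varepsilon>0$. For large $\rho$, finitely many good patterns that prescribe $\nu$ have total probability at least $\pi(\nu)-\varepsilon$. By \cref{lem:blossom}, the proportion of flags with neighborhood $\nu$ is at least $\pi(\nu)-2\varepsilon$ with probability tending to $1$. There are finitely many $\nu$, and both the proportions and the $\pi(\nu)$ sum to $1$. The convergence follows.
\end{proof}

\subsection{The spanning forest}

We use the following facts about uniform spanning trees and forests \cite{BLPS,LP}. Let $S$ be a proper set of vertices of a finite connected graph. On the edges inside $S$, the uniform spanning tree stochastically dominates that of the \emph{wired} graph, in which all the vertices outside $S$ are identified. The wired forest of an infinite graph is the limit of the wired trees along an exhaustion. Its components are infinite, and it is connected if the graph is recurrent. Finally, for a locally finite decomposition of the plane with finite faces, the duals of the edges outside the wired forest form the free forest of the dual. The comparison below is standard; see also \cite[Section 7]{AL}.

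\begin{proof}[Proof of \cref{thm:main}]
In view of \cref{lem:infinite,lem:conv} and of the facts above, it remains to prove that $\bT_{a,b}$ is the wired forest of $\bM_{a,b}$.

Given $M_n$, the tree $T_n$ is uniform. Let $\varphi\geq0$ be a bounded function of the ball of radius $R_0$ around the root vertex. Let $\mathcal A$ be an increasing event on the edges of this ball, which may depend on the ball. For $R>R_0$, let $w_R(\mathcal A)$ be its probability for the wired tree of the ball of radius $R$. Then
\[
\E\big[\varphi(M_n)\,\mathbf 1_{T_n\in\mathcal A}\big]\geq\E\big[\varphi(M_n)\,w_R(\mathcal A)\big]-o(1),
\]
where the error accounts for the event that the ball contains all vertices. Both integrands are bounded and local. Letting $n\to\infty$ and then $R\to\infty$ shows that, given $\bM_{a,b}$, the set $\bT_{a,b}$ stochastically dominates the wired forest.

By Strassen's theorem the two can be coupled so that the wired forest is contained in $\bT_{a,b}$. The components of $\bT_{a,b}$ are one-ended, so removing any of its edges leaves a finite component. The wired forest has none, so the two are equal.
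\end{proof}

\begin{remark}
After biasing by the inverse degree of the root vertex, $\bM_{a,b}$ is unimodular with mean degree $2/a$. For such planar maps, connectivity of the wired forest is one of the equivalent conditions in the dichotomy theorem of \cite{AHNR}. So for $a+b<1$ almost every ergodic component of $\bM_{a,b}$ is hyperbolic in all the senses of that theorem. For instance, it is invariantly non-amenable.
\end{remark}

\subsection{An unconstrained number of vertices}

\begin{proof}[Proof of \cref{cor:free}]
The number $k$ of tree edges ranges over $0\leq k\leq n-h$. With $m=n-k$, formula \eqref{eq:Z} gives
\[
\frac{Z(k+1,m-1)}{Z(k,m)}=\frac{2m(2m-1)}{(k+1)(k+2)}\cdot\frac{U(m-1)}{U(m)} .
\]
Suppose that $k/n\to x\in[0,1-\eta]$. If $x<1-\eta$, then by \cref{thm:uni} this ratio tends to
\[
\psi(x)=\Big(\frac{1-x}{x\cosh(y_x/2)}\Big)^2\in(0,\infty],
\qquad\text{where}\quad\frac{y_x}{\sinh y_x}=\frac{1-x-\eta}{1-x}.
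\]
If $x=1-\eta$, the ratio tends to $0$. This follows from the upper bound of \cref{lem:ratio} when $\eta>0$, and from $m=o(n)$ when $\eta=0$.

The function $y_x$ is non-decreasing, so $\psi$ decreases continuously and strictly from $\infty$ to $0$. Let $a$ be the solution of $\psi(a)=1$. The above convergence holds along every sequence. So for each $\delta>0$ and large $n$, the ratio is bounded below by a constant greater than $1$ for $k\leq(a-\delta)n$, and bounded above by a constant less than $1$ for $k\geq(a+\delta)n$. Hence $k/n\to a$ in probability.

The equation $\psi(a)=1$ reads $(1-a)/a=\cosh(y_a/2)$, which gives the stated system. We conclude by conditioning on $k$ and applying \cref{thm:main}.
\end{proof}

\section{Metric results}\label{sec:metric}

In this section the positive constants $c,C$ may change from line to line. They depend only on $\varepsilon$ in \cref{lem:tail}, and only on $a,b$ afterwards.

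\subsection{Degrees}

\begin{lemma}\label{lem:tail}
Consider a uniform tree-rooted map of any surface with $n$ edges, at least $\varepsilon n+2$ vertices and at least $\varepsilon n+2$ faces, these numbers being prescribed. The probability that the root vertex has degree $s$ is at most $Ce^{-cs}$. The same holds for the root face.
\end{lemma}

\begin{proof}
By \eqref{eq:Z},
\begin{align*}
\frac{Z(k+1,m)}{Z(k,m)}&=\frac{(2n+2)(2n+1)}{(k+1)(k+2)},\\
\frac{Z(k,m+1)}{Z(k,m)}&=\frac{(2n+2)(2n+1)}{(2m+2)(2m+1)}\cdot\frac{U(m+1)}{U(m)}.
\end{align*}
Both ratios are at least $1$. By \cref{lem:ratio} they are at most a constant $K\geq1$, and this remains true when $k$ or $m$ is increased.

The operation (C2) is local, so it applies to maps with any number of faces. Take a tree-rooted map whose root vertex has degree $s$, and a sequence $s\geq d_1>\dots>d_j\geq1$. Apply the inverse of (C2) with $d=d_1,\dots,d_j$ in turn, and add the new edges to the tree. Contracting the root edge $j$ times recovers both the map and the sequence. So the probability $P$ of degree $s$ satisfies
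\[
\binom sjP\leq\frac{Z(k+j,m)}{Z(k,m)}\leq K^j .
\]
For $j=\lfloor s/(2K)\rfloor$ we have $\binom sj\geq(2K)^j$, hence $P\leq2^{-j}$.

For the root face, perform the same operations in the dual map, and add the new edges to its unicellular submap. This replaces $Z(k+j,m)$ by $Z(k,m+j)$.
\end{proof}

\subsection{Paths}

Recall that $u_n$ is a spanning submap of $M_n^*$. The \emph{weight} of a simple path in $M_n$ or in $M_n^*$ is the sum of the degrees of its vertices in that map. Let $X_{\ell,s}$ be the number of simple paths in $M_n$ of length $\ell$ and weight $s$ that start at the root vertex. Let $Y_{\ell,s}$ be the number of such paths in $M_n^*$ that use only edges of $u_n$.

\begin{lemma}\label{lem:paths}
For large $n$, all $0\leq\ell\leq\log^2n$ and all $s$, both $\E X_{\ell,s}$ and $\E Y_{\ell,s}$ are at most $C^{\ell+1}e^{-cs}$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is \cref{lem:tail}, so let $\ell\geq1$. Let $X'_{\ell,s}$ count the paths of $X_{\ell,s}$ that lie in $T_n$.

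Contracting such a path gives a tree-rooted map counted by $Z(k-\ell,m)$, whose root vertex has degree $s-2\ell$. Turning around the path from the root corner, one meets $s-2\ell$ other halfedges and the $2\ell$ sides of its edges. The first $\ell$ sides lead away from the root and the last $\ell$ lead back. So the contraction is undone once the positions of these $2\ell$ sides among the $s$ items are known. Since $Z(k-\ell,m)\leq Z(k,m)$, \cref{lem:tail} gives
\begin{equation}\label{eq:paths}
\E X'_{\ell,s}\leq\binom s{2\ell}\,Ce^{-c(s-2\ell)}.
\end{equation}
The same argument in the dual, with $Z(k,m-\ell)$, shows that $\E Y_{\ell,s}$ obeys the same bound.

Now let $\gamma$ be any simple path $v_0,\dots,v_\ell$ of weight $s$ in $M_n$. In Wilson's algorithm \cite{LP} rooted at $v_\ell$, the first walk, started at $v_0$, follows $\gamma$ with probability $\prod_{i<\ell}1/\deg v_i$. By the inequality of arithmetic and geometric means,
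\[
\PP(\gamma\subset T_n\mid M_n)\geq(\ell/s)^\ell .
\]
Therefore $\E X_{\ell,s}\leq(s/\ell)^\ell\,\E X'_{\ell,s}$.

Finally, for every $\delta>0$ we have $\binom s{2\ell}\leq\delta^{-2\ell}e^{\delta s}$ and $(s/\ell)^\ell\leq\delta^{-\ell}e^{\delta s}$. We conclude by taking $\delta=c/4$, where $c$ is the constant in \eqref{eq:paths}.
\end{proof}

\begin{proof}[Proof of \cref{thm:dist}]
Sum \cref{lem:paths} over $s$ and over $\ell\leq R$, where $R\leq\log^2n$. This shows that the ball of radius $R$ around the root vertex contains at most $C^{R+1}$ vertices on average. For $R=c'\log n$ with $c'$ small enough, this is $O(\sqrt n)$.

The root vertex is distributed proportionally to the degree, so the law of a uniform vertex has density at most $2n/V_n$ with respect to it. Hence two independent uniform vertices are within distance $R$ with probability $O(n\sqrt n/V_n^2)=o(1)$. This proves (1).

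Under the assumptions of (2), \cref{thm:Ray} gives $\diam u_n\leq A\log n$ with probability tending to $1$. By rerooting and \cref{lem:paths}, the expected number of simple paths in $u_n$ of length at most $A\log n$ and weight at least $K\log n$ is at most
\[
4n\sum_{\ell\leq A\log n}\ \sum_{s\geq K\log n}C^{\ell+1}e^{-cs}.
\]
This tends to $0$ if the constant $K$ is large enough. So, with probability tending to $1$, any two faces of $M_n$ are joined by a sequence of adjacent faces of total degree less than $K\log n$. The boundaries of these faces form a connected subgraph of $M_n$ with fewer than $K\log n$ edges. Every vertex lies on a face, so $\diam M_n\leq K\log n$.
\end{proof}

\appendix
\section{Glossary}\label{sec:gloss}

\begin{tabular}{ll}
$h$ & The Euler genus $2-\chi(\SSS)$\\
$k$, $m$ & The numbers of edges inside and outside the spanning tree\\
$a$, $b$ & The limiting numbers of vertices and faces per edge\\
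$y$, $\xi$, $r$ & The parameters defined in \eqref{eq:xi} and \eqref{eq:y}\\
$U(m)$, $Z(k,m)$ & The numbers of rooted unicellular and tree-rooted maps\\
$B_n$, $u_n$ & The blossoming map encoding $(M_n,T_n)$, and its interior\\
$\bB_{a,b}$, $\bG_y$ & Their local limits\\
$f_s$ & The proportion of flags at which the pattern $s$ occurs\\
$f_d$, $q_d$ & The proportions of flags at vertices of degree $d$, and at least $d$
\end{tabular}

\end{document}
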